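\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem,xspace,tikz}
\usepackage[hmargin=2.5cm,vmargin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\IPC}{\textsc{Isometric Path Cover}\xspace}
\newcommand{\dist}[2]{\mathsf{d}(#1,#2)}
\newcommand{\ip}{\mathit{ip}}
\newcommand{\E}{\mathop{\mathbb{E}}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}{Claim}[theorem]

\title{Treewidth and the approximability of isometric path cover}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \IPC, the vertices of an unweighted graph must be covered by as few shortest paths as possible. We determine its approximability, up to constant factors, on every graph class closed under topological minors, and hence on every minor-closed class. There are only two possibilities: the best ratio is constant if the class has bounded treewidth, and it is $\Theta(\log n)$ otherwise, unless $\mathrm{NP}=\mathrm{ZPP}$.

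First, we give a polynomial-time $O(w)$-approximation algorithm for graphs with a given tree decomposition of width $w$. Then we show that on subcubic bipartite planar graphs the problem has no constant-factor approximation unless $\mathrm{P}=\mathrm{NP}$, and no $o(\log n)$-approximation unless $\mathrm{NP}=\mathrm{ZPP}$. Thus the constant-factor approximation asked for by Chakraborty, Chalopin, Foucaud and Vax\`es is impossible already on planar graphs, where the greedy algorithm is optimal up to a constant factor.

\medskip\noindent\textbf{Keywords: Shortest paths, Isometric Path Cover, Treewidth, Planar graphs, Hardness of approximation, Line arrangements}
\end{abstract}

\section{Introduction}

Covering problems that are hard to approximate in general often become much easier when a minor is excluded. \textsc{Dominating Set}, for instance, is as hard as \textsc{Set Cover} on general graphs, but has an approximation scheme on planar graphs. It is less clear what to expect when the covering objects are long and are constrained by the metric of the whole graph. In this paper, we settle this question for covering by shortest paths.

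\smallskip
\noindent\textbf{The isometric path cover problem.}
An \emph{isometric} path is one whose length equals the distance between its ends. The \emph{isometric path number} $\ip(G)$ is the least number of isometric paths that together contain all vertices of $G$, and \IPC is the problem of finding such a smallest family. It originates in the game of cops and robber, where one cop can guard an isometric path~\cite{AF84}, and it has been applied to active learning~\cite{TG21}. Graphs with small isometric path number have small pathwidth~\cite{DFPT,CFHKLR}.

Thiessen and G\"artner~\cite{TG21} showed that the greedy algorithm has ratio $O(\log n)$ on $n$-vertex graphs. Chakraborty, Dailly, Das, Foucaud, Gahlawat and Ghosh~\cite{CDDFGG} proposed to use only paths that start at a common root; the best such cover can be found through Dilworth's theorem. The ratio of their algorithm is at most the \emph{isometric path complexity} of the graph. Chakraborty, Chalopin, Foucaud and Vax\`es~\cite{CCFV} bounded this parameter on hyperbolic graphs, on (theta, prism, pyramid)-free graphs and on outerstring graphs. Chakraborty and Foucaud~\cite{CF} later bounded it on graphs that exclude a fan as a fat minor. The paper~\cite{CCFV} ends with the open problem of whether a constant ratio is possible on all graphs.

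\smallskip
\noindent\textbf{Our objectives.}
We want to locate the boundary of constant-factor approximability. Two basic classes lie beyond the reach of the rooted algorithm, and the boundary turns out to pass between them.

\smallskip
\noindent\textbf{Graphs of bounded treewidth:}
Isometric path complexity is unbounded already at treewidth~$2$~\cite{CCFV}. An exact algorithm is not to be expected either, since \IPC was recently shown to be NP-hard on graphs of pathwidth at most $287$~\cite{CDFMT}.

\smallskip
\noindent\textbf{Planar graphs:}
There are bipartite planar graphs on which every rooted cover is $\Omega(\sqrt n)$ times larger than the optimum~\cite{CCFV}. That example limits one algorithm, and leaves open whether another method could exploit planarity.

\subsection*{Our contributions}

Our main result is the following dichotomy.

\begin{theorem}\label{thm:main}
There is a constant $c>0$ such that the following holds for every graph class $\mathcal G$ closed under taking topological minors.
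\begin{enumerate}[label=(\alph*)]
\item If $\mathcal G$ has bounded treewidth, then \IPC has a polynomial-time constant-factor approximation algorithm on $\mathcal G$.
\item Otherwise, it has no such algorithm on $\mathcal G$ unless $\mathrm P=\mathrm{NP}$, and no polynomial-time $(c\ln n)$-approximation algorithm on $\mathcal G$ unless $\mathrm{NP}=\mathrm{ZPP}$.
\end{enumerate}
\end{theorem}

In particular, if $\mathrm P\ne\mathrm{NP}$, then a constant ratio is achievable on $H$-minor-free graphs exactly when $H$ is planar. In case (b), the greedy algorithm matches the lower bound up to a constant factor.

The positive side comes from rounding a linear program. A \emph{fractional cover} gives nonnegative weights to isometric paths so that the paths through each vertex have total weight at least~$1$. Let $\ip^*(G)\le\ip(G)$ be the least total weight of a fractional cover.

\begin{theorem}\label{thm:tw}
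Given a graph $G$ and a tree decomposition of $G$ of width $w$, one can compute an isometric path cover of size at most $344(w+1)\,\ip^*(G)$. The running time is polynomial in the size of the input, even if $w$ is not fixed.
\end{theorem}

The negative side holds on a very restricted class.

\begin{theorem}\label{thm:planar}
There is a constant $c>0$ such that, on bipartite planar graphs of maximum degree~$3$,
\begin{enumerate}[label=(\alph*)]
\item\label{it:P} \IPC is NP-hard to approximate within any constant factor;
\item\label{it:ZPP} it has no polynomial-time $(c\ln n)$-approximation algorithm unless $\mathrm{NP}=\mathrm{ZPP}$;
\item\label{it:gap} the inequality $\ip(G)\ge c\ln n\cdot\ip^*(G)$ holds for infinitely many graphs $G$.
\end{enumerate}
\end{theorem}

Planar graphs are string graphs, and they exclude every non-planar graph as a fat minor. Hence the approximation results of~\cite{CCFV,CF} extend neither from outerstring graphs to string graphs, nor from fans to any non-planar excluded fat minor.

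For Theorem~\ref{thm:tw}, we cut the graph into few parts, each with a small boundary and with few \emph{ends} of paths of an optimal fractional cover. A path that passes through a part can be rerouted there without ceasing to be isometric. So it only matters how many paths pass between each pair of boundary vertices, and these few numbers can be rounded simultaneously.

For Theorem~\ref{thm:planar}, we first encode \textsc{Set Cover} as a problem of covering grid points by lines, in which each point accepts only certain slopes. We then turn lines into isometric paths in the dual graph of a line arrangement. The closest earlier result to the first step is that of Kumar, Arya and Ramesh~\cite{KAR}, who used a randomised reduction to prove logarithmic hardness of \textsc{Set Cover} when any two sets share at most one element.

\medskip
\noindent\textbf{Organisation.}
Section~\ref{sec:prelim} contains notation and two rounding lemmas. Theorems~\ref{thm:tw} and~\ref{thm:planar} are proved in Sections~\ref{sec:tw} and~\ref{sec:planar}, and Theorem~\ref{thm:main} is deduced in Section~\ref{sec:main}. Section~\ref{sec:conclusion} lists open problems.

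\section{Definitions and preliminary observations}\label{sec:prelim}

Graphs are finite, simple and undirected. They are unweighted, apart from auxiliary graphs in Section~\ref{sec:planar}. A single vertex counts as an isometric path. We write $\dist uv$ for distance, $[k]$ for $\{1,\dots,k\}$, and $N(C)$ for the set of vertices outside $C$ with a neighbour in $C$. A \emph{tree decomposition} of $G$ is a tree whose nodes carry vertex sets, called \emph{bags}, such that every edge lies in a bag and the bags containing any given vertex form a nonempty subtree. Its \emph{width} is the largest bag size minus one.

For a vertex $r$, let $D_r$ be the acyclic digraph on the component of $r$ that has an arc $uv$ whenever $uv$ is an edge and $\dist rv=\dist ru+1$. The directed paths of $D_r$ starting at $r$ are exactly the isometric paths starting at $r$.

\begin{observation}\label{obs:lp}
An optimal fractional cover, with rational weights and polynomially many paths of positive weight, can be computed in polynomial time.
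\end{observation}

\begin{proof}
The dual program asks for nonnegative vertex weights such that every isometric path has weight at most $1$. A heaviest isometric path can be found by dynamic programming in the digraphs $D_r$, so the dual has a polynomial-time separation oracle. The statement follows by the ellipsoid method~\cite{GLS}.
\end{proof}

A weighted family of paths \emph{fractionally covers} a set $W$ if the paths through each vertex of $W$ have total weight at least $1$. The next lemma is a flow version of the Dilworth argument of~\cite{CDDFGG}, in which we also control where the paths end.

\begin{lemma}\label{lem:flow}
Let a weighted family of isometric paths, all starting at $r$, fractionally cover a nonempty set $W$. Let $y$ be its total weight, and $y(v)$ the weight of its paths that end at $v$. In polynomial time one can cover $W$ by at most $\lceil y\rceil\le 2y$ isometric paths starting at $r$, of which at most $\lceil y(v)\rceil$ end at $v$, for every vertex $v$.
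\end{lemma}

\begin{proof}
Give the arcs of $D_r$ infinite capacity. Add a source with an arc of capacity $\lceil y\rceil$ to $r$, and a sink with an arc of capacity $\lceil y(v)\rceil$ from each vertex $v$. Require at least one unit of flow through each vertex of $W$. The weighted family is a feasible flow. All bounds are integers, so an integral feasible flow exists and can be found in polynomial time. Decompose it into paths. Finally, $y\ge1$ because $W\neq\emptyset$, so $\lceil y\rceil\le2y$.
\end{proof}

Using several roots, we can round any family of small total weight.

\begin{lemma}\label{lem:small}
If a weighted family of isometric paths of total weight $K$ fractionally covers $W$, then in polynomial time one can cover $W$ by at most $16K^2$ isometric paths.
\end{lemma}

\begin{proof}
Assume $W\ne\emptyset$. Initially all paths are unassigned. As long as the unassigned paths through some vertex $r$ have weight at least $1/2$, call $r$ a root and assign these paths to it. This creates at most $2K$ roots. At the end, the assigned paths through any $v\in W$ have weight at least $1/2$. Hence there is a root $r$ whose paths through $v$ have weight at least $1/(4K)$; put $v$ in a set $W_r$.

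Cut every assigned path at its root $r$ into two paths starting at $r$, and give both $4K$ times its weight. The paths obtained at $r$ fractionally cover $W_r$, and the total weight over all roots is at most $8K^2$. Apply Lemma~\ref{lem:flow} to each nonempty $W_r$.
\end{proof}

\section{Proof of Theorem~\ref{thm:tw}}\label{sec:tw}

Throughout this section, $b=w+1$ bounds the size of a bag.

\subsection{Decomposing the graph}

We need a weighted form of the protrusion decompositions used in kernelization~\cite{BFLPST}. The closure under lowest common ancestors in its proof is standard; see~\cite{FLMS}.

\begin{lemma}\label{lem:parts}
Let $\mu$ be a nonnegative weighting of $V(G)$ of total weight $F>b$. In polynomial time one can find a set $S$ of at most $2F$ vertices, and a partition of $V(G)\setminus S$ into at most $5F/b$ parts, such that every part $C$ satisfies $N(C)\subseteq S$, $|N(C)|\le2b$ and $\mu(C)\le2b$.
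\end{lemma}

\begin{proof}
Root the decomposition tree $T$. The \emph{top} of a vertex is the highest node whose bag contains it. Process the nodes from the leaves upwards. At a node $t$, consider the uncharged vertices whose top is in the subtree of $t$. If their weight exceeds $b$, mark $t$ and charge them. The number $k$ of marked nodes satisfies $1\le k\le F/b$. Let $M$ be the closure of the set of marked nodes under lowest common ancestors. Then $|M|\le2k$, so the union $S$ of the bags of $M$ has at most $2F$ vertices.

Let $D$ be a component of $T-M$. It has at most one neighbour above it. It also has at most one neighbour below it, since two such neighbours would have their lowest common ancestor in $D$. Let $V_D$ be the set of vertices outside $S$ that appear in bags of $D$. These sets partition $V(G)\setminus S$, and $N(V_D)$ is contained in the bags of the at most two neighbours of $D$. When the highest node of $D$ was processed, all of $V_D$ was uncharged, and that node was not marked. Thus $\mu(V_D)\le b$.

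Group the nonempty sets $V_D$ according to the neighbourhood of $D$ in $T$. This neighbourhood is either one node of $M$, or a node of $M$ together with its nearest proper ancestor in $M$. So there are at most $2|M|\le4k$ groups. Within each group, repeatedly merge two sets of weight at most $b$. The resulting parts have weight at most $2b$, and at most one per group has weight at most $b$. Their number is therefore at most $4k+F/b\le5F/b$.
\end{proof}

\subsection{Rounding the fractional cover}

Compute an optimal fractional cover by Observation~\ref{obs:lp}. Let $\mathcal P$ be the set of paths $P$ of positive weight $x_P$, each with a fixed orientation, and let $f=\ip^*(G)$. If $2f\le b$, Lemma~\ref{lem:small} gives a cover of size at most $8bf$, and we are done.

Otherwise, let each $P\in\mathcal P$ contribute $x_P$ to the weight $\mu$ of its first vertex, and $x_P$ to that of its last vertex. Lemma~\ref{lem:parts}, with $F=2f$, gives a set $S$ with $|S|\le4f$ and at most $10f/b$ parts. We cover $S$ by one-vertex paths.

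For a part $C$, let $\mathcal P_C$ be the set of paths of $\mathcal P$ with an end in $C$. A vertex $v\in C$ is \emph{local} if the paths of $\mathcal P_C$ through $v$ have weight at least $1/2$. Otherwise $v$ is a \emph{transit} vertex.

\begin{lemma}\label{lem:local}
In polynomial time one can cover the local vertices by at most $256bf$ isometric paths.
\end{lemma}

\begin{proof}
The weight of $\mathcal P_C$ is at most $\mu(C)\le2b$. With doubled weights, $\mathcal P_C$ fractionally covers the local vertices of $C$. Lemma~\ref{lem:small} covers them by at most $64\mu(C)^2\le128b\,\mu(C)$ paths. Now sum over the parts, using $\sum_C\mu(C)\le2f$.
\end{proof}

A path may pass through many parts, so we cannot afford to cover the transit vertices of each part separately.

\begin{lemma}\label{lem:transit}
In polynomial time one can cover the transit vertices by at most $84bf$ isometric paths.
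\end{lemma}

\begin{proof}
A \emph{passage} is a triple $\theta=(C,a,a')$, where $C$ is a part and $a,a'$ are distinct vertices of $N(C)$. There are at most $(10f/b)(2b)^2=40bf$ passages. A path $P\in\mathcal P$ \emph{uses} $\theta$ if it has a subpath directed from $a$ to $a'$ whose interior is nonempty and contained in $C$. We denote this subpath by $P_\theta$. Its interior is a component of $P-S$, so the subpaths of $P$ for different passages are edge-disjoint. Let $x(\theta)$ be the weight of the paths that use $\theta$.

Let $v\in C$ be a transit vertex. The paths through $v$ with no end in $C$ have weight more than $1/2$, and each of them contains $v$ in a subpath $P_{(C,a,a')}$. Since $|N(C)|\le2b$, some $a\in N(C)$ is the first vertex of such subpaths of total weight at least $1/(4b)$. Put $v$ in a set $W_{C,a}$.

For each nonempty $W_{C,a}$, apply Lemma~\ref{lem:flow} with root $a$ to all the subpaths $P_{(C,a,a')}$, with weights $4b\,x_P$. Sort the resulting paths by their last vertex. We obtain, for every passage $\theta=(C,a,a')$, a list of at most $\lceil4b\,x(\theta)\rceil$ isometric $(a,a')$-paths, and these lists together cover all transit vertices. Move one path from each nonempty list into our cover; this costs at most $40bf$ paths. The list of $\theta$ is left with $d_\theta\le4b\,x(\theta)$ paths.

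Now consider the linear program
\[
\text{minimise }\sum_{P\in\mathcal P}z_P\qquad\text{subject to}\qquad \sum_{P\text{ uses }\theta}z_P\ge d_\theta\ \text{ for all passages }\theta,\qquad z\ge0 .
\]
The vector $4b\,x$ is feasible, so the optimum is at most $4bf$. A basic optimal solution $z$ has at most as many positive coordinates as there are passages. Take $\lceil z_P\rceil$ copies of each $P$. This gives at most $44bf$ paths, of which at least $d_\theta$ use $\theta$, for every $\theta$.

For each $\theta$, select $d_\theta$ copies that use $\theta$, and replace their subpaths $P_\theta$ by the $d_\theta$ paths of the list of $\theta$. Within one copy, the replaced subpaths are edge-disjoint, and each is replaced by a path with the same ends and the same length. The copy thus becomes a walk whose length equals the distance between its ends, that is, an isometric path. These at most $44bf$ paths contain all the paths left in the lists.
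\end{proof}

Altogether we have used at most $4f+256bf+84bf\le344bf$ isometric paths. This proves Theorem~\ref{thm:tw}.

\section{Proof of Theorem~\ref{thm:planar}}\label{sec:planar}

The reduction passes through the following geometric problem.

\begin{definition}
A \emph{slope system} consists of a grid $Z=[X]\times[Y]$, an integer $A\geq 1$, and a nonempty set $\sigma(p)\subseteq[A]$ for every $p\in Z$. A straight line \emph{serves} $p$ if it passes through $p$ and its slope is in $\sigma(p)$. We denote by $\lambda$ the least number of lines that together serve all points of $Z$.
\end{definition}

\subsection{From set cover to slope systems}

Consider an instance of \textsc{Set Cover} with a universe $U$ of size $\nu\ge2$, sets $S_1,\dots,S_A$ whose union is $U$, and optimum $\tau$. For an integer $X$, put $Y=AX$ and $Z=[X]\times[Y]$. Every colouring $\chi\colon Z\to U$ defines a slope system by
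\[
\sigma(p)=\{a\in[A]:\chi(p)\in S_a\}.
\]
For each $a\in[A]$, at most $Y+aX\le2Y$ lines of slope $a$ meet $Z$. Taking all of them, for each set $S_a$ of an optimal cover, shows that every colouring satisfies
\begin{equation}\label{eq:upper}
\lambda\le2\tau Y.
\end{equation}
Call $\chi$ \emph{good} if $\lambda>\tau Y/2$.

\begin{lemma}\label{lem:colour}
\begin{enumerate}[label=(\alph*)]
\item If $X=8\nu A$, then a uniformly random colouring is good with probability at least $1/2$.
\item Fix $D\geq 2$. If every element lies in exactly $D$ sets, then an integer $X$ polynomial in $\nu$ and a good colouring can be computed deterministically in polynomial time.
\end{enumerate}
\end{lemma}

\begin{proof}
We only consider lines that meet $Z$ and have slope in $[A]$. Let $\mathcal F$ be a family of at most $\tau Y/2$ of them. An element $e$ is \emph{missed} at $p$ if no line of $\mathcal F$ through $p$ has a slope $a$ with $e\in S_a$. Thus $\mathcal F$ serves $p$ exactly when $\chi(p)$ is not missed at $p$. Every line contains at most $X$ points of $Z$, so at least $XY/2$ points of $Z$ lie on fewer than $\tau$ lines of $\mathcal F$. By the definition of $\tau$, some element is missed at each of these points.

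(a) The probability that $\mathcal F$ serves all of $Z$ is at most $(1-1/\nu)^{XY/2}\le \exp(-4AY)$. There are at most $2^{2AY}$ families $\mathcal F$, and $2^{2AY}\exp(-4AY)<1/2$.

(b) We use the following inequality of Babai, Nisan and Szegedy~\cite{BNS}, which results from $D$ applications of the Cauchy--Schwarz inequality. If $g\colon[X]^D\to\mathbb R$, and if $f_j\colon[X]^D\to\{0,1\}$ does not depend on the $j$-th coordinate for each $j\in[D]$, then
\begin{equation}\label{eq:box}
\Bigl|\E_{h}\,g(h)\prod_{j=1}^Df_j(h)\Bigr|^{2^D}\le\E_{h^0,h^1}\prod_{\omega\in\{0,1\}^D}g(h^\omega).
\end{equation}
Here $h,h^0,h^1$ are independent and uniform in $[X]^D$, and $h^\omega=(h_1^{\omega_1},\dots,h_D^{\omega_D})$.

Fix $e\in U$, and let $S_{a_1},\dots,S_{a_D}$ be the sets containing it. Put $\pi_e(h)=\sum_jh_j\cdot(1,a_j)\in\mathbb Z^2$. Let $g_e(p)=\mathbf 1[\chi(p)=e]-1/\nu$ for $p\in Z$, and $g_e(p)=0$ for $p\in\mathbb Z^2\setminus Z$. Let $Z'=\{1-DX,\dots,X\}\times\{1-DY,\dots,Y\}$. This box has $(D+1)^2XY$ points, and $Z\subseteq Z'+\pi_e(h)$ for every $h$. Define
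\[
\beta_e=\E_{z\in Z'}\ \E_{h^0,h^1}\prod_{\omega\in\{0,1\}^D}g_e\bigl(z+\pi_e(h^\omega)\bigr),\qquad\qquad\delta=\bigl(2\nu^2(D+1)^2\bigr)^{-2^D}.
\]
By~\eqref{eq:box}, $\beta_e\ge0$.

We claim that $\chi$ is good if $\sum_e\beta_e<\delta$. Suppose that a family $\mathcal F$ as above serves $Z$. Some element $e$ is missed at $XY/(2\nu)$ or more points of $Z$, and none of these points has colour $e$. For $p\in\mathbb Z^2$, let $f_j(p)=0$ if the line of slope $a_j$ through $p$ is in $\mathcal F$, and $f_j(p)=1$ otherwise. Then
\[
\frac{XY}{2\nu^2}\le\Bigl|\sum_{p\in Z}g_e(p)\prod_jf_j(p)\Bigr|=\Bigl|\sum_{z\in Z'}\E_h\,g_e\bigl(z+\pi_e(h)\bigr)\prod_jf_j\bigl(z+\pi_e(h)\bigr)\Bigr|.
\]
The value $f_j(z+\pi_e(h))$ does not depend on $h_j$. Divide by $|Z'|$, raise to the power $2^D$, and apply Jensen's inequality and~\eqref{eq:box}. This gives $\beta_e\ge\delta$ and proves the claim.

Now let $\chi$ be uniformly random. If the $2^D$ points $z+\pi_e(h^\omega)$ are distinct, the product in the definition of $\beta_e$ has expectation $0$. Otherwise its absolute value is at most $1$. For $\omega\ne\omega'$, the points $\pi_e(h^\omega)$ and $\pi_e(h^{\omega'})$ have the same first coordinate for at most a $1/X$ fraction of the pairs $(h^0,h^1)$. Hence the expectation of $\sum_e\beta_e$ is at most $\nu4^D/X$, which is less than $\delta$ for $X=\nu4^D/\delta+1$. Finally, $\sum_e\beta_e$ is a sum of polynomially many terms, each depending on the colours of at most $2^D$ points. So the method of conditional expectations finds a colouring with $\sum_e\beta_e<\delta$ in polynomial time.
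\end{proof}

\subsection{From slope systems to planar graphs}

\begin{lemma}\label{lem:graph}
Given a slope system, one can construct, in time polynomial in $X$, $Y$ and $A$, an integer $N$ and a bipartite planar graph $G$ of maximum degree $3$ such that
\[
N\lambda/10\le\ip(G)\le2N\lambda.
\]
\end{lemma}

The proof has three steps. We build a planar graph $H$ with edge lengths, turn it into an unweighted subcubic graph $G_1$, and join many copies of $G_1$ in a chain. To keep the two settings apart, we call a shortest path of $H$ a \emph{geodesic}.

\medskip
\noindent\textbf{Step 1: the graph $H$.}
Let $\varepsilon=1/(3X)$ and $m=2A$. Through every $p\in Z$ draw the $m$ lines of slopes $a\pm\varepsilon$, for $a\in[A]$, and call them \emph{rulers}. Since $\varepsilon X<1$, a ruler through $p$ contains no other point of $Z$. The rulers cut the plane into open convex \emph{cells}.

Let $H_0$ be the plane dual of this arrangement. Its vertices are the cells, and two cells with a common side are joined by an edge of length $4$. Each edge crosses one ruler, and a generic segment between two cells crosses exactly the rulers that separate them, one at a time. This gives the classical formula (see, e.g.,~\cite{BEZ})
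\begin{equation}\label{eq:dist}
\dist c{c'}=4\cdot\bigl|\{\text{rulers separating $c$ from $c'$}\}\bigr|.
\end{equation}
The \emph{level} $\varphi(c)$ of a cell $c$ is four times the number of rulers below it. Let $s$ be the cell below all rulers, and $t$ the cell above all rulers. By following a generic vertical line, we see that every other cell has both a lower and a higher neighbour.

For $p\in Z$, the $2m$ cells that have $p$ on their boundary form a facial cycle $C_p$ of $H_0$. From bottom to top, name them $l_0,\dots,l_m$ along the left side and $r_0,\dots,r_m$ along the right side, where $l_0=r_0$ and $l_m=r_m$. The line of slope $a\in[A]$ through $p$ passes from $l_{m-2a+1}$ to the opposite cell $r_{2a-1}$.

Inside this face we draw the following gadget; see Figure~\ref{fig:gadget}. In its description, levels are measured from $\varphi(l_0)$, so that $l_i$ and $r_i$ have level $4i$.
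\begin{itemize}
\item Add two paths $L_p$ and $R_p$ from $l_0$ to $l_m$, with $L_p$ on the left. Each has $4m$ edges of length $1$, and its vertices have levels $0,1,\dots,4m$.
\item Join their two vertices of level $2m$ by an edge of length $4$, the \emph{special edge} of $p$.
\item For every $a\in\sigma(p)$, add a \emph{ramp} at $l_{m-2a+1}$ and a ramp at $r_{2a-1}$. A ramp at $l_i$ is an edge of length $2m-2i-1\geq 1$ from $l_i$ to the vertex of $L_p$ of level $2m+2i-1$. A ramp at $r_i$ is defined in the same way, with $R_p$.
\end{itemize}
The ramps on each side arrive in the same order in which they start, so they do not cross. Let $H$ be the plane graph obtained by adding all gadgets. The length of every edge that is not special equals the difference between the levels of its ends.

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=1.05]
\draw (0,0)--(-2.6,1)--(-2.6,3)--(0,4)--(2.6,3)--(2.6,1)--cycle;
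\draw (0,0)--(-0.7,0.5)--(-0.7,3.5)--(0,4);
\draw (0,0)--(0.7,0.5)--(0.7,3.5)--(0,4);
\draw[line width=1.7pt] (-2.6,3)--(-0.7,3.25)--(-0.7,2);
\draw[line width=1.7pt,dashed] (-0.7,2)--(0.7,2);
\draw[line width=1.7pt] (0.7,2)--(0.7,2.25)--(2.6,1);
\foreach \i in {1,2,3}{
 \filldraw (-2.6,\i) circle (2pt) node[left] {$l_{\i}$};
 \filldraw (2.6,\i) circle (2pt) node[right] {$r_{\i}$};}
\filldraw (0,0) circle (2pt) node[below] {$l_0=r_0$};
\filldraw (0,4) circle (2pt) node[above] {$l_4=r_4$};
\node[left] at (-0.7,1.1) {$L_p$};
\node[right] at (0.7,1.1) {$R_p$};
\end{tikzpicture}
\caption{The gadget of a point $p$, for $A=2$ and $\sigma(p)=\{1\}$. The thick path is the traversal of slope $1$, and its dashed edge is the special edge.}
\label{fig:gadget}
\end{figure}

For $a\in\sigma(p)$, the \emph{traversal of $p$ of slope $a$} is the path between $l_{m-2a+1}$ and $r_{2a-1}$ that consists of their two ramps, the special edge, and the subpaths of $L_p$ and $R_p$ connecting these edges. The route from $l_i$ or $r_i$ along its ramp to the special edge has length $(2m-2i-1)+(2i-1)=2m-2$. So a traversal has length $4m$, which is the distance between its ends in $H_0$.

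\begin{claim}\label{cl:traversal}
Formula~\eqref{eq:dist} also gives the distances between cells in $H$. If a geodesic between two cells contains the special edge of $p$, then it contains a traversal of $p$.
\end{claim}

\begin{proof}
A path between two cells splits into edges of $H_0$ and paths $Q$ that have both ends on some $C_p$ and all internal vertices strictly inside its face. If such a path $Q$ avoids the special edge, its ends are $l_i,l_j$ or $r_i,r_j$ for some $i,j$. Its length is then at least the level difference $4|i-j|$, which is the distance between its ends in $H_0$.

If $Q$ contains the special edge, then on each side of that edge it has length $2m-2$ if it uses a ramp, and $2m$ otherwise. Two cells of $C_p$ are at distance at most $4m$ in $H_0$, with equality only if they are opposite. So $Q$ is never shorter than the distance between its ends in $H_0$. Moreover, equality forces $Q$ to join opposite cells through two ramps, and hence to be a traversal.
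\end{proof}

\begin{claim}\label{cl:wedge}
If a geodesic contains the traversal of $q$ of slope $a$, and also contains a cell of $C_p$, then $p$ lies on the line of slope $a$ through $q$.
\end{claim}

\begin{proof}
Let $c$ be that cell. Name the ends of the traversal $c_1,c_2$ so that $c,c_1,c_2$ occur in this order on the geodesic, possibly with $c=c_1$. Then $\dist c{c_2}=\dist c{c_1}+\dist{c_1}{c_2}$. Every ruler through $q$ separates $c_1$ from $c_2$, so by~\eqref{eq:dist} none of them separates $c$ from $c_1$. Thus $c$ lies in one of the two thin wedges at $q$ between the slopes $a-\varepsilon$ and $a+\varepsilon$, and $p$ lies in the closure of this wedge. Writing $p-q=(x,y)$, we get $|y-ax|\le\varepsilon|x|<1$. As $y-ax$ is an integer, it is $0$.
\end{proof}

\begin{claim}\label{cl:sound}
The points whose special edges lie on a given geodesic can be served by three lines.
\end{claim}

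\begin{proof}
Let $p_1,\dots,p_k$ be these points, in the order of the geodesic, and assume $k\ge3$. The geodesic meets every cycle $C_{p_i}$. For $1<j<k$, it has a cell both before and after the special edge of $p_j$. By Claim~\ref{cl:traversal}, it contains a traversal of $p_j$, of some slope $a_j\in\sigma(p_j)$. By Claim~\ref{cl:wedge}, the line of slope $a_j$ through $p_j$ contains $p_1$ and $p_k$. Hence the line through $p_1$ and $p_k$ serves $p_2,\dots,p_{k-1}$. Two more lines serve $p_1$ and $p_k$.
\end{proof}

\begin{claim}\label{cl:complete}
Let $\ell$ be a line, and let $p_1,\dots,p_k$, with $k\ge1$, be the points that it serves. There are cells $c,c'$ such that some $(c,c')$-geodesic contains the special edges of all of $p_1,\dots,p_k$, and no $(c,c')$-geodesic contains any other special edge.
\end{claim}

\begin{proof}
Order the points from left to right. Let $c_j^-$ and $c_j^+$ be the cells that $\ell$ visits just before and just after $p_j$, and put $c=c_1^-$ and $c'=c_k^+$. The line $\ell$ crosses every ruler exactly once, so distances add up along the sequence $c_1^-,c_1^+,\dots,c_k^-,c_k^+$. Join $c_j^-$ to $c_j^+$ by a traversal, and $c_j^+$ to $c_{j+1}^-$ by a shortest path of $H_0$. This gives the required geodesic.

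Suppose that a $(c,c')$-geodesic contains the special edge of $q$. Then it contains a traversal of $q$, of some slope $a\in\sigma(q)$. If $k\ge2$, Claim~\ref{cl:wedge} shows that the line of slope $a$ through $q$ contains $p_1$ and $p_k$. This line is therefore $\ell$, and $\ell$ serves $q$. If $k=1$, then $\dist c{c'}=4m$, so the geodesic is the traversal itself. The rulers through $q$ then separate $c$ from $c'$, which forces $q=p_1$.
\end{proof}

\noindent\textbf{Step 2: the graph $G_1$.}
Let $\eta=3|E(H)|^2$, $\gamma=4\eta$ and $\Lambda=\gamma(|Z|+1)$. Replace each cell $c$, of degree $d$ in $H$, by a path $c^0c^1\dots c^{d-1}$. Attach the $d$ edges at $c$ to these vertices, one to each, following their cyclic order around $c$; this preserves planarity. If $c\notin\{s,t\}$, start the cyclic order so that the edge at $c^0$ leads to a lower neighbour and the edge at $c^{d-1}$ leads to a higher one. This is possible because every edge at $c$ is of one of these two kinds, and both kinds occur.

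We call the vertices now present \emph{nodes}. Put $\psi(c^i)=\Lambda\varphi(c)+i$, and $\psi(v)=\Lambda\varphi(v)$ for the other nodes $v$. Replace each non-special edge of $H$, with ends $u,v$, by a path of $|\psi(u)-\psi(v)|$ unit edges, and extend $\psi$ linearly along it. As $\Lambda>|E(H)|$, the lower end of the edge remains the lower end. Replace each special edge by a \emph{special path} of $4\Lambda-\gamma$ unit edges, on which $\psi$ is constant. The middle vertex of the special path of $p$ is the \emph{terminal} of $p$.

The resulting unweighted graph $G_1$ is planar and has maximum degree $3$. It is bipartite, because $\psi$ changes by $1$ along every edge outside the special paths, and each special path has even length and joins two nodes with the same value of $\psi$. Let $s'$ be the first node of $s$, and $t'$ the last node of $t$. Both have degree at most $2$.

\begin{claim}\label{cl:rise}
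A vertex of $G_1$ lies on an isometric $(s',t')$-path if and only if it is not an internal vertex of a special path.
\end{claim}

\begin{proof}
Let $v$ be a vertex that is not internal to a special path. By construction, $v$ has a neighbour with $\psi$ smaller by one unless $v=s'$, and a neighbour with $\psi$ larger by one unless $v=t'$. These neighbours are not internal to special paths either. So $v$ lies on an $(s',t')$-path along which $\psi$ increases at every step. Since $\psi$ changes by at most $1$ along each edge, the isometric $(s',t')$-paths are exactly the paths of this kind. They use no edge of a special path.
\end{proof}

A path $P$ of $G_1$ between two nodes follows a trail $\overline P$ of $H$. Write $|\cdot|$ for length, and $\operatorname{sp}(Q)$ for the number of special edges of a trail $Q$ of $H$.

\begin{claim}\label{cl:project}
If $P$ is an isometric path between two nodes, then $\overline P$ is a geodesic. Moreover, no geodesic with the same ends has more special edges.
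\end{claim}

\begin{proof}
The length of the path replacing a non-special edge differs from $\Lambda$ times the length of that edge by less than $|E(H)|$. The paths replacing the cells have total length at most $2|E(H)|$. So the length of any path $P'$ between nodes is within $\eta$ of $\Lambda|\overline{P'}|-\gamma\operatorname{sp}(\overline{P'})$.

Any geodesic $Q$ with the same ends as $\overline P$ equals $\overline{P'}$ for some path $P'$ with the same ends as $P$. From $|P|\le|P'|$ we obtain
\[
0\le\Lambda\bigl(|\overline P|-|Q|\bigr)\le\gamma\bigl(\operatorname{sp}(\overline P)-\operatorname{sp}(Q)\bigr)+2\eta .
\]
The right-hand side is less than $\Lambda$, and lengths are integers, so $|\overline P|=|Q|$. It is also nonnegative, and $2\eta<\gamma$, so $\operatorname{sp}(\overline P)\ge\operatorname{sp}(Q)$.
\end{proof}

We draw two consequences.
\begin{enumerate}[label=(\roman*)]
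\item\label{it:line} For every line, some isometric path of $G_1$ contains the special paths of all the points that the line serves. This follows from Claims~\ref{cl:complete} and~\ref{cl:project}.
\item\label{it:five} The points whose terminals lie on a given isometric path of $G_1$ can be served by five lines. Indeed, all these terminals except at most two lie between the first and the last node of the path. Claims~\ref{cl:project} and~\ref{cl:sound} apply to the subpath between those two nodes.
\end{enumerate}

\noindent\textbf{Step 3: the graph $G$.}
Let $N=|V(G_1)|$. Take $N$ disjoint copies of $G_1$, and join the vertex $t'$ of each copy to the vertex $s'$ of the next copy by an edge. The new edges are bridges. So the resulting graph $G$ is bipartite and planar, has maximum degree $3$, and contains each copy isometrically.

By Claim~\ref{cl:rise}, at most $N$ isometric $(s',t')$-paths cover all vertices of $G_1$ that are not internal to special paths. Repeating each of them through all the copies gives at most $N$ isometric paths of $G$. By~\ref{it:line}, a further $\lambda$ paths per copy cover the remaining vertices. Hence $\ip(G)\le N+N\lambda\le2N\lambda$.

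Conversely, an isometric path of $G$ crosses every copy that it meets, other than the first and the last, along an isometric $(s',t')$-path. By Claim~\ref{cl:rise}, it contains terminals from at most two copies. By~\ref{it:five}, at least $\lambda/5$ paths are needed to cover the terminals of one copy. Hence $\ip(G)\ge N\lambda/10$. There are $m|Z|$ rulers and all lengths are polynomially bounded, so the construction takes polynomial time. This proves Lemma~\ref{lem:graph}.

\subsection{Completing the proof}

We use the following known results.

\begin{proposition}[\cite{DGKR}]\label{prop:vc}
Fix $D\ge4$. Given an integer $k$ and an instance of \textsc{Set Cover} in which every element lies in exactly $D$ sets, it is NP-hard to distinguish $\tau\le k$ from $\tau>(D-2)k$.
\end{proposition}

\begin{proposition}[\cite{RazSafra,DS}]\label{prop:sc}
There is a constant $c_0>0$ such that, given an integer $k$ and an instance of \textsc{Set Cover} with $\nu$ elements and $A$ sets, it is NP-hard to distinguish $\tau\le k$ from $\tau>c_0k\ln(\nu A)$.
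\end{proposition}

Given an instance of \textsc{Set Cover} and a colouring $\chi$, apply Lemma~\ref{lem:graph} to the associated slope system. By~\eqref{eq:upper} and the definition of a good colouring,
\begin{equation}\label{eq:gap}
\ip(G)\le4NY\tau\quad\text{always},\qquad\qquad\ip(G)>NY\tau/20\quad\text{if $\chi$ is good}.
\end{equation}
Run a $\rho$-approximation algorithm on $G$, and accept if it returns at most $4\rho NYk$ paths. By~\eqref{eq:gap}, we always accept if $\tau\le k$, and we reject if $\tau\geq 80\rho k$ and $\chi$ is good.

\medskip
\noindent\textbf{Proof of Theorem~\ref{thm:planar}\ref{it:P}:}
If $\rho$ is a constant, fix $D\ge80\rho+2$ and compute a good colouring by Lemma~\ref{lem:colour}(b). The test above then solves the problem of Proposition~\ref{prop:vc} in deterministic polynomial time.

\medskip
\noindent\textbf{Proof of Theorem~\ref{thm:planar}\ref{it:ZPP}:}
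Use the random colouring of Lemma~\ref{lem:colour}(a). Then $G$ has $n\le(\nu A)^{c_1}$ vertices, for an absolute constant $c_1$. If $\rho=c\ln n$ with $c\le c_0/(80c_1)$, then $80\rho\le c_0\ln(\nu A)$. So the test accepts every positive instance of Proposition~\ref{prop:sc}, and rejects every negative instance with probability at least $1/2$. Thus $\mathrm{NP}\subseteq\mathrm{coRP}$, which implies $\mathrm{NP}=\mathrm{ZPP}$.

\medskip
\noindent\textbf{Proof of Theorem~\ref{thm:planar}\ref{it:gap}:}
Take the standard instance with $U=\mathbb F_2^d\setminus\{0\}$ and the sets $\{e\in U:\langle u,e\rangle=1\}$ for $u\in U$. Here $\tau=d$, and giving each set the weight $2^{1-d}$ covers every element fractionally, with total weight less than $2$. Choose a good colouring as in Lemma~\ref{lem:colour}(a).

In each copy of $G_1$, and for each line that serves some point, give weight $2^{1-d}$ to the path provided by~\ref{it:line}. Give weight $1$ to the at most $N$ paths through all the copies from Step~3. This is a fractional cover, so $\ip^*(G)\le4NY+N\le5NY$. By~\eqref{eq:gap}, $\ip(G)/\ip^*(G)>d/100$, while $\ln n=O(d)$.

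\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

If the graphs of $\mathcal G$ have treewidth at most $w$, compute a tree decomposition of width at most $w$ by Bodlaender's algorithm~\cite{Bod}, which takes linear time for fixed $w$, and apply Theorem~\ref{thm:tw}.

Suppose now that $\mathcal G$ has unbounded treewidth. Robertson and Seymour~\cite{RS} proved that the graphs excluding a fixed planar minor have bounded treewidth. So every planar graph is a minor of a member of $\mathcal G$. A minor of maximum degree at most $3$ is also a topological minor. Hence $\mathcal G$ contains every planar graph of maximum degree at most $3$, and Theorem~\ref{thm:planar} applies.

\section{Conclusion}\label{sec:conclusion}

On classes closed under topological minors, treewidth alone decides whether \IPC can be approximated better than \textsc{Set Cover}. By Theorems~\ref{thm:tw} and~\ref{thm:planar}\ref{it:gap}, the same boundary appears without any complexity assumption: the ratio $\ip/\ip^*$ is bounded on such a class if and only if the class has bounded treewidth.

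Several questions remain. Our results place the largest value of $\ip/\ip^*$ on graphs of treewidth $w$ between $\Omega(\log w)$ and $O(w)$, and we do not know its true order. The logarithmic hardness relies on a random colouring; a deterministic version of Lemma~\ref{lem:colour}(a) would give it under the assumption $\mathrm P\ne\mathrm{NP}$. Finally, one may ask for a coarse version of Theorem~\ref{thm:main}. Excluding a fan as a fat minor gives a constant ratio~\cite{CF}, and excluding a non-planar graph does not. Does excluding an arbitrary planar graph as a fat minor suffice?

\end{document}
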